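\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{sublemma}[lemma]{Sublemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Failure of the large deviation principle]
{Failure of the large deviation principle for\\ smooth chaotic maps in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every topologically exact smooth interval map with non-flat critical points
satisfies the level 2 large deviation principle. We show that this theorem
has no analogue for surface maps, nor for conservative diffeomorphisms in
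dimension four and higher. The principle fails for explicit trigonometric
maps of the two-torus which are conjugate to a linear expanding map and have
a single, non-recurrent critical point. In every dimension at least four, it
fails for a volume preserving $C^\infty$ diffeomorphism which is conjugate to
a hyperbolic toral automorphism, is exponentially mixing and Bernoulli, and
obeys exponential deviation bounds for all continuous functions. In both
cases the cumulant generating function of a trigonometric polynomial
diverges, and the usual variational formula for it is false even as an upper
bound.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a smooth map of a torus $X$, and let $\Leb$ be the Lebesgue
probability measure. Write $\delta_x^n=(1/n)\sum_{k=0}^{n-1}\delta_{f^kx}$,
and let $\mathcal M$ be the space of Borel probability measures on $X$ with
the weak topology. The {\it (level 2) large deviation principle} holds if
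there is a lower semi-continuous function $I\colon\mathcal M\to[0,\infty]$
such that
\begin{align*}
\varliminf_{n\to\infty}\frac1n\log\Leb\{x\colon\delta_x^n\in\mathcal G\}
&\geq-\inf_{\mathcal G}I\quad\text{for all open }\mathcal G\subset\mathcal M,\\
\varlimsup_{n\to\infty}\frac1n\log\Leb\{x\colon\delta_x^n\in\mathcal K\}
&\leq-\inf_{\mathcal K}I\quad\text{for all closed }\mathcal K\subset\mathcal M.
\end{align*}
For a continuous function $\varphi$, put
$S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ f^k$ and
\[\Lambda_n(\varphi)=\frac1n\log\int e^{S_n\varphi}d\Leb.\]
By Varadhan's lemma \cite[Sect.~4.3]{DZ}, the principle forces
$\Lambda_n(\varphi)$ to converge. So does the weaker, level 1, principle for
the averages $S_n\varphi/n$ alone.

The principle is classical for uniformly hyperbolic systems
\cite{Kif90,OP89,You90}. Chung and Takahasi \cite{CT} took up the problem
for Benedicks-Carleson quadratic maps. Later, with Rivera-Letelier
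\cite{CRT}, they proved the principle for {\it every} topologically exact
interval map with H\"older derivative and non-flat critical points. So in
dimension one topological chaos suffices, and no condition on the critical
orbits is needed. It is natural to ask whether this persists in higher
dimension, and if not, whether strong statistical properties restore the
principle. We answer both questions in the negative.

Let $\T=\R/\Z$, and let $d$ denote the Euclidean distance on a torus. Our
first example depends on a point $c\in\T$, on which we impose two conditions:
\begin{itemize}
\item[(A1)] $\inf_{k\geq1}d(2^kc,c)>0$;
\item[(A2)] the empirical distributions of $c$ under $z\mapsto2z$ do not converge.
\end{itemize}
For instance, let the binary digits of $c$ be $1110$, followed alternately
by runs of $00$ and runs of $10$ of rapidly increasing lengths. For an
integer $a$, define $f\colon\T^2\to\T^2$ by
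\begin{equation}\label{deff}
f(z,x)=\left(2z,\ ax-\frac{a}{2\pi}\cos^2(\pi(z-c))\sin2\pi x\right).
\end{equation}
The Jacobian of $f$ vanishes only at $(c,0)$, where it has a non-degenerate
minimum.

\begin{theoremA}
Let $c$ satisfy {\rm(A1)} and {\rm(A2)}. For every sufficiently large
integer $a$:
\begin{itemize}
\item[(a)] $f$ is topologically conjugate to $(z,x)\mapsto(2z,ax)$, and all
Lyapunov exponents of all invariant measures are at least $\log2$;
\item[(b)] $\Lambda_n(\varphi)$ diverges for some trigonometric polynomial
$\varphi$. In particular, the large deviation principle does not hold.
\end{itemize}
\end{theoremA}

The map $f$ is topologically exact, its critical point is non-recurrent, and
the derivative along the orbit of the critical value expands all vectors
exponentially. These are two-dimensional versions of the hypotheses in
\cite{CT}. Products with expanding circle maps give counterexamples in all
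higher dimensions.

In the second example Lebesgue measure is invariant. Let $B$ be a hyperbolic
automorphism of $\T^m$, $m\geq2$. For an integer $a\geq3$, let $\lambda>1$
solve $\lambda+\lambda^{-1}=a$, and put $\tau=\lambda-\lambda^{-1}$ and
$A(x,y)=(ax-y,x)$. Given $\theta\colon\T^m\to[0,1]$, define a volume
preserving map of $\T^m\times\T^2$ by
\begin{equation}\label{defF}
F(z,x,y)=\left(Bz,\ ax-y-\frac{\tau}{2\pi}\theta(z)\sin2\pi x,\ x\right).
\end{equation}
On a torus of any dimension write $\psi(z)=\sum_i\sin^2\pi z_i$, and put
$\Psi(z,x,y)=\psi(z)+\psi(x)$.

\begin{theoremB}
For every $B$ there is a $C^\infty$ function $\theta$ such that, for every
sufficiently large integer $a$, the diffeomorphism $F$ has the following
properties.
\begin{itemize}
\item[(a)] $F$ is topologically conjugate to $B\times A$, and the Lyapunov
exponents of its invariant measures are uniformly bounded away from zero.
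\item[(b)] There are $C,\gamma>0$ such that for all $C^1$ functions $v,w$
and all $n\geq0$,
\[\left|\int v\cdot w\circ F^n-\int v\int w\right|
\leq Ce^{-\gamma n}\|v\|_{C^1}\|w\|_{C^1}.\]
Moreover, $(F,\Leb)$ is Bernoulli.
\item[(c)] For every continuous $\varphi$ and every $\varepsilon>0$,
\[\varlimsup_{n\to\infty}\frac1n\log\Leb\left\{\left|\frac1nS_n\varphi
-\int\varphi\right|>\varepsilon\right\}<0.\]
\item[(d)] $\Psi$ has positive asymptotic variance, and $\Lambda_n(-K\Psi)$
diverges for all large $K$. In particular, the large deviation principle
does not hold.
\end{itemize}
\end{theoremB}

The failure can be read directly from the probabilities of deviations.

\begin{cor}\label{cor1}
For $F$ as in Theorem B and all sufficiently small $\varepsilon>0$,
\[\varliminf_{n\to\infty}\frac1n\log\Leb\{S_n\Psi\leq\varepsilon n\}<
\varlimsup_{n\to\infty}\frac1n\log\Leb\{S_n\Psi\leq\varepsilon n\}<0.\]
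\end{cor}

For an invariant measure $\nu$, let $h(\nu)$ be its entropy and
$\chi^+(\nu)$ the integral of the sum of its positive Lyapunov exponents.
The rate function in \cite{CT,CRT} is the lower semi-continuous
regularization of $\chi^+-h$, extended by $+\infty$ to non-invariant
measures. The upper bound for closed sets with this function would give
$\varlimsup\Lambda_n(\varphi)\leq\sup_\nu(h(\nu)-\chi^+(\nu)+\int\varphi d\nu)$.
This half of the principle already fails, and (A2) is not needed for that.

\begin{cor}\label{cor2}
Consider $F$ as in Theorem B, or $f$ with any $c$ satisfying {\rm(A1)}. If
$a$ is large, there is a trigonometric polynomial $\varphi$ such that
\[\varlimsup_{n\to\infty}\Lambda_n(\varphi)>
\sup\left\{h(\nu)-\chi^+(\nu)+\int\varphi d\nu\colon\nu\text{ is invariant}\right\}.\]
\end{cor}

Let us compare these results with earlier ones. For systems with a Young
tower with exponential tails, a rate function exists for small deviations of
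H\"older functions \cite{MN,RY}; see \cite{KN} for unimodal maps. That
exponential tails need not give a full principle is known for Markov chains
and abstract towers \cite{BJV,BD,Chu11}. Theorem B shows that smoothness,
invariance of volume, expansivity and specification do not remove this
obstruction. It also gives a smooth instance of something for which Nicol and
T\"or\"ok \cite[Sect.~4]{NT} knew no example: a bounded observable with
non-zero variance and exponential deviation bounds, but with no rate function.

The closest smooth counterexample is due to Takahasi and Tsujii \cite{TT}.
It is a bimodal interval map with a non-recurrent critical point, and it is
not transitive. We also use a non-recurrent critical orbit, but the obstacle
to gluing orbit segments is different, since our maps have specification.

Several ingredients of the construction have appeared elsewhere. Cubic
tangencies on the boundary of the Anosov diffeomorphisms were studied by
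Enrich \cite{Enr} and Gogolev \cite{Gog}. Standard maps driven by an Anosov
base were studied by Berger and Carrasco \cite{BC}; their base is much faster
than the fibers, and ours is much slower. Our proof of mixing uses
anisotropic Fourier weights in the manner of \cite{BT,FRS}.

The examples are special, and we claim nothing about typical systems. We also
leave open the case of diffeomorphisms in dimensions two and three, and the
question whether exponential mixing implies a principle for small deviations.

The mechanism is as follows. Orbits which stay near $x=0$ are rare, because
the fibers are strongly expanded. When the base point is exponentially close
to $c$, the fiber map is nearly cubic, and such orbits become exponentially
more likely. But the base is slow, so it must then follow the orbit of $c$ for
much longer than the gain lasts. The gain therefore cannot be repeated
efficiently, and it matters only when this long wait is cut off by the end of
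the observation. Hence the probability at time $n$ depends on the first $n$
iterates of the single point $c$. The next proposition makes this precise.

\begin{prop}
{\rm(a)} Let $c$ satisfy {\rm(A1)}. There is $C_2$, independent of $a$, such
that the following holds for $f$ if $a$ is large and then $K$ is large. For
every Lipschitz function $\varphi_0\colon\T\to[0,1/3]$, the function
$\varphi(z,x)=(\log a)\varphi_0(z)-K\psi(x)$ satisfies
\begin{equation}\label{track}
\varlimsup_{n\to\infty}\left|\Lambda_n(\varphi)-(\log a)
\left(\frac1n\sum_{k=0}^{n-1}\varphi_0(2^kc)-\frac23\right)\right|\leq C_2.
\end{equation}
{\rm(b)} Let $\theta$ be the function defined in Sect.~\ref{choice}. There is
$C_3$, independent of $a$, such that the following holds for $F$ if $a$ is
large:
\begin{align}
\varlimsup_{n\to\infty}\frac1n\log\Leb\{S_n\Psi\leq\varepsilon n\}
&\geq-\frac56\log a&&\text{for every }\varepsilon>0;\label{good}\\
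\varliminf_{n\to\infty}\Lambda_n(-K\Psi)
&\leq-\log a+C_3&&\text{for all large }K.\label{bad}
\end{align}
\end{prop}

There are three more sections. In Sect.~2 we control returns to $c$,
construct the conjugacies and estimate volumes in the fibers. In Sect.~3 we
prove the proposition and draw its consequences. In Sect.~4 we prove that $F$
has the statistical properties claimed in Theorem B.

\section{Preliminary estimates and constructions}
We write $\sigma(x)=\sin(2\pi x)/(2\pi)$, and $|x|=d(x,0)$ for $x\in\T$.
Note that $4|x|^2\leq\psi(x)\leq\pi^2|x|^2$ on $\T$. Let
$K_0=16a^2\log(2a)$. All data concerning the base are fixed before $a$, and
$a$ is always assumed to be large in terms of them.

\subsection{Depth of returns}\label{depth}
In this subsection $B$ is either the doubling map, with $m=1$, or a
hyperbolic automorphism of $\T^m$. Negative times are allowed only in the
second case. We write $z_k=B^kz$. Let $\beta\geq2$ be a Lipschitz constant
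for $B$, and also for $B^{-1}$ in the second case. Assume that $c\in\T^m$ and
$r\in(0,1/4)$ satisfy
\begin{equation}\label{nonrec}
d(c_k,c)\geq2r\quad\text{for all }k\neq0,
\end{equation}
and that $\kappa\colon\T^m\to[0,1]$ satisfies
\begin{equation}\label{kappa}
\kappa(z)\geq\min\{d(z,c),r\}^{2m}.
\end{equation}
The {\it depth} $p(z)$ is the largest integer $p\geq1$ with
$d(z,c)<r\beta^{-p}$. We put $p(z)=0$ if there is no such integer, and
$p(c)=\infty$. Let $C_1=2m\log(\beta/r)$.

\begin{lemma}\label{bind}
For every $z$ we have $\kappa(z)\geq e^{-C_1(p(z)+1)}$. If $p=p(z)\geq1$,
then:
\begin{itemize}
\item[(a)] $d(z_k,c_k)\leq r\beta^{|k|-p}$ for $|k|\leq p$, and so
$\sum_{|k|\leq p}d(z_k,c_k)\leq1$;
\item[(b)] $p(z_k)=0$ for $1\leq|k|\leq p$.
\end{itemize}
\end{lemma}
\begin{proof}
The first claim follows from \eqref{kappa} and
$d(z,c)\geq r\beta^{-p(z)-1}$. Item (a) follows from the choice of $\beta$
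and from $4r<1$. By (a) and \eqref{nonrec}, $d(z_k,c)\geq r$ for
$1\leq|k|\leq p$, which gives (b).
\end{proof}

For $n\geq1$, let $j(z,n)$ be the least $k\in[0,n)$ with $k+p(z_k)\geq n$,
and let $j(z,n)=n$ if there is none.

\begin{lemma}\label{last}
Let $j=j(z,n)$. Then $\prod_{k=0}^{j-1}\kappa(z_k)\geq e^{-2C_1n}$. If the
forward orbit of $z$ avoids $c$, then $j(z,n)=n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
By Lemma \ref{bind}(b), the intervals $(k,k+p(z_k)]$ are pairwise disjoint.
For $k<j$ they lie in $(0,n)$, so $\sum_{k<j}(p(z_k)+1)\leq2n$. This proves
the first claim. If the orbit avoids $c$, all depths are finite, and
$j(z,n)=n$ whenever $n=k+p(z_k)+1$ with $p(z_k)\geq1$. If there are only
finitely many such $k$, then $j(z,n)=n$ for all large $n$.
\end{proof}

By \eqref{nonrec}, an orbit passes through $c$ at most once. Hence, for any
invariant measure, almost every orbit avoids $c$.

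\subsection{The surface map}\label{surface}
Let $c$ satisfy (A1), and write \eqref{deff} as $f(z,x)=(2z,g_z(x))$ and
$f^k(z,x)=(z_k,x_k)$. Put $\kappa(z)=\sin^2\pi(z-c)$. Then
$\kappa(z)\geq4d(z,c)^2$, so Sect.~\ref{depth} applies with $\beta=2$. We
have $g_z'(x)=a(1-(1-\kappa(z))\cos2\pi x)$, and therefore
\begin{equation}\label{gprime}
a\max\{\kappa(z),4|x|^2\}\leq g_z'(x)\leq
a\min\{2,\ \kappa(z)+2\pi^2|x|^2\}.
\end{equation}
Each $g_z$ lifts to an increasing homeomorphism of $\R$ which fixes $0$, and
it has degree $a$.

\begin{lemma}\label{conjA}
Theorem A{\rm(a)} holds under {\rm(A1)} alone. Moreover,
$\chi^+(\nu)\geq\log a-2C_1$ for every invariant measure $\nu$.
\end{lemma}
\begin{proof}
Work with the lifts, and define
\[H_z(x)=\lim_{k\to\infty}a^{-k}x_k
=x-\sum_{k=0}^\infty a^{-k}(1-\kappa(z_k))\sigma(x_k).\]
This is continuous in $(z,x)$ and non-decreasing in $x$. It satisfies
$H_z(x+1)=H_z(x)+1$, $H_{2z}\circ g_z=aH_z$ and $|H_z(x)-x|\leq1$. It remains
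to show that $H_z$ is injective.

If $x<x'$ and $H_z(x)=H_z(x')$, then $0<x_k'-x_k\leq2$ for all $k$. After
replacing $z$ by an iterate, we may assume that its orbit avoids $c$. Then
\eqref{gprime} and Lemma \ref{last} give
\begin{equation}\label{growA}
\partial x_n/\partial x\geq(ae^{-2C_1})^n\quad\text{for infinitely many }n,
\end{equation}
uniformly in $x$, which is a contradiction.

The derivative of $f$ is triangular. Its exponents are $\log2$ and the
Birkhoff average of $\log g_z'$, and the latter is at least $\log a-2C_1$
almost everywhere by \eqref{growA}.
\end{proof}

\begin{lemma}\label{fiberA}
For $K\geq K_0$, $j\geq0$, $z\in\T$ and every measurable $w\geq0$,
\[\int_\T e^{-K\sum_{k=0}^{j-1}\psi(x_k)}w(x_j)dx\leq
\prod_{k=0}^{j-1}\frac{2}{a\kappa(z_k)}\cdot\int_\T w.\]
\end{lemma}
\begin{proof}
By induction it suffices to treat $j=1$. The map $g_z$ is injective on
$\{|x|\leq1/(8a)\}$, and $\psi\geq1/(16a^2)$ outside this set. So the sum of
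$e^{-K\psi}$ over the $a$ preimages of any point is at most
$1+ae^{-K/(16a^2)}\leq2$. Now change variables and use $g_z'\geq a\kappa(z)$.
\end{proof}

\subsection{Choice of the function $\theta$}\label{choice}
For the rest of this section $B$ is a hyperbolic automorphism.

\begin{lemma}\label{point}
There are $c\in\T^m$, $r\in(0,1/4)$, $\rho>0$ and integers
$n_i,N_i\to\infty$ such that \eqref{nonrec} holds and:
\begin{itemize}
\item[(a)] $\sum_{k=-n_i}^{n_i-1}\psi(c_k)=o(n_i)$;
\item[(b)] $\sum_{k=0}^{\ell-1}\psi(c_k)\geq\rho\ell$ whenever
$\sqrt{N_i}\leq\ell\leq N_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Points homoclinic to $0$ are dense, and their orbits tend to $0$
exponentially in both time directions. Take such a point $v\neq0$, and
another one $v'$ outside the closure of the orbit of $v$. The set
$\{0\}\cup\{v_k\colon k\in\Z\}\cup\{v_k'\colon k\neq0\}$ is closed and does
not contain $v'$. Let $4r<1$ be smaller than its distance from $v'$.

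Choose $1\leq n_1<N_1<n_2<N_2<\cdots$ with $N_{i-1}/n_i\to0$ and
$n_i/\sqrt{N_i}\to0$. For a large integer $D$, put
\[\mathcal J=D\Z\cap\bigcup_i(n_i,N_i]\quad\text{and}\quad
c=v'+\sum_{j\in\mathcal J}v_{-j}.\]
The series converges in the group $\T^m$, and
$c_k=v_k'+\sum_{j\in\mathcal J}v_{k-j}$. This sum differs from its term with
index $j\in\{0\}\cup\mathcal J$ nearest to $k$ by an error which tends to $0$
as $D\to\infty$, uniformly in $k$. So for large $D$ we obtain
\eqref{nonrec}, and also $\psi(c_j)\geq\psi(v)/2>0$ for $j\in\mathcal J$.
The latter gives (b), after discarding finitely many $i$.

Finally, $d(c_k,0)$ decays exponentially with the distance from $k$ to
$\{0\}\cup\mathcal J$. So the sum in (a) is $O(N_{i-1})$.
\end{proof}

Fix these data. Take a $C^\infty$ function with values in $[0,1]$ which
equals $1$ near $c$ and is supported in $\{d(z,c)<r\beta^{-8}\}$. Let
$\theta(z)$ be its product with $1-d(z,c)^{2m}$, and let $\kappa=1-\theta$.
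Then \eqref{kappa} holds, $\kappa(z)=d(z,c)^{2m}$ near $c$, and $p(z)\geq8$
whenever $\theta(z)>0$.

Write $\theta_k=\theta(z_k)$, $\kappa_k=\kappa(z_k)$ and
$F^k(z,x_0,x_{-1})=(z_k,x_k,x_{k-1})$. The orbits of $F$ are given by
\begin{equation}\label{rec}
ax_k-x_{k+1}-x_{k-1}=\tau\theta_k\sigma(x_k).
\end{equation}
The operator on the left has Green function $\lambda^{-|k-l|}/\tau$ on $\Z$.
The next estimate says that different returns to $c$ barely interact.

\begin{lemma}\label{row}
For all $z$ and $k$, we have
$\sum_{l\in\Z}\lambda^{-|k-l|}\theta_l\leq1-\kappa_k/2$.
\end{lemma}
\begin{proof}
The term $l=k$ equals $1-\kappa_k$. Let $p=p(z_k)$. By Lemma \ref{bind}(b),
$\theta_l=0$ for $1\leq|l-k|\leq p$. If $\lambda\geq8e^{C_1}$, the remaining
terms sum to at most $4\lambda^{-p-1}\leq e^{-C_1(p+1)}/2\leq\kappa_k/2$.
\end{proof}

\subsection{The diffeomorphism}\label{diffeo}

\begin{lemma}\label{conjB}
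$F$ is topologically conjugate to $B\times A$.
\end{lemma}
\begin{proof}
For a real solution of \eqref{rec}, put
$\bar x_k=x_k-\sum_l\lambda^{-|k-l|}\theta_l\sigma(x_l)$. Then
$\bar x_{k+1}=a\bar x_k-\bar x_{k-1}$. So
$H(z,x_0,x_{-1})=(z,\bar x_0,\bar x_{-1})$ defines a continuous map with
$H\circ F=(B\times A)\circ H$. It is homotopic to the identity, and hence
onto.

Suppose two points have the same image. We can lift them to real solutions
$x,x'$ with $\bar x=\bar x'$. Then $\Delta=\sup_k|x_k-x_k'|$ is finite, and
\[|\sigma(x_l)-\sigma(x_l')|\leq\pi^{-1}\sin(\pi\min\{\Delta,1/2\})
\quad\text{for all }l.\]
By Lemma \ref{row}, $\Delta$ is at most the right-hand side. This forces
$\Delta=0$.
\end{proof}

\begin{lemma}\label{det}
For all $z,x_0,x_{-1}$ and $j\geq1$, we have
$\partial x_j/\partial x_0\geq(a/4)^j\prod_{k=0}^{j-1}\kappa_k$.
\end{lemma}
\begin{proof}
By differentiating \eqref{rec}, we find
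$\partial x_j/\partial x_0=\det(L-\tau\Theta)$. Here $L$ is the $j\times j$
tridiagonal matrix with diagonal entries $a$ and adjacent entries $-1$, and
$\Theta=\operatorname{diag}(\theta_k\cos2\pi x_k)_{0\leq k<j}$. We have
\[\det L=\lambda^j+\lambda^{j-2}+\cdots+\lambda^{-j}\geq(a/2)^j.\]
Comparing the Neumann series of $L^{-1}$ with that of the Green function on
$\Z$ gives $0\leq(L^{-1})_{kl}\leq\lambda^{-|k-l|}/\tau$. By Lemma
\ref{row}, the absolute values in row $k$ of $M=\tau L^{-1}\Theta$ sum to at
most $1-\kappa_k/2$.

In particular $\det(\mathrm{Id}-M)\geq0$, so we may assume that every
$\kappa_k$ is positive. Divide row $k$ of $\mathrm{Id}-M$ by $\kappa_k/2$.
The resulting real matrix has all its Gershgorin discs in the half-plane of
real part $\geq1$, so its determinant is at least $1$. Hence
$\det(\mathrm{Id}-M)\geq\prod_k(\kappa_k/2)$.
\end{proof}

Let $C_3=2C_1+\log8$. The fiber maps preserve area, so the Lyapunov exponents
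of $F$ are those of $B$ together with a pair $\pm\chi$. Lemmas \ref{last} and
\ref{det} give
\begin{equation}\label{expB}
\chi\geq\log a-C_3
\end{equation}
almost everywhere, for every invariant measure. With Lemma \ref{conjB}, this
proves Theorem B(a).

\begin{lemma}\label{fiberB}
For $K\geq K_0$, $j\geq0$ and $z\in\T^m$,
\[\int_{\T^2}e^{-K\sum_{k=0}^{j-1}\psi(x_k)}dx_0dx_{-1}\leq
9a^2(8/a)^j\prod_{k=0}^{j-1}\kappa_k^{-1}.\]
\end{lemma}
\begin{proof}
Let $j\geq1$. Represent each $x_k$ in $[-1/2,1/2)$, and define the
{\it digits}
\[q_k=ax_k-x_{k+1}-x_{k-1}-\tau\theta_k\sigma(x_k)\in\Z\cap[-a,a],
\qquad0\leq k<j.\]
Once $x_{-1}$ and the digits are fixed, the representative of $x_j$ differs
from the corresponding real solution of \eqref{rec} by a fixed integer. By
Lemma \ref{det}, the initial points with given digits have area at most
$(4/a)^j\prod_k\kappa_k^{-1}$.

If $q_k\neq0$, one of $|x_{k-1}|,|x_k|,|x_{k+1}|$ is at least $1/(3a)$.
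Therefore
\[\sum_{k=0}^{j-1}\psi(x_k)\geq\frac1{7a^2}\#\{1\leq k\leq j-2\colon q_k\neq0\}.\]
Summing over the digits contributes a factor at most
$(2a+1)^2(1+2ae^{-K/(7a^2)})^j\leq9a^2\,2^j$.
\end{proof}

\section{Proof of the proposition}

\subsection{Following the critical orbit}
We prove (a), with $C_2=3C_1+\log2$ and $K\geq K_0$. Write
$s_n=\sum_{k=0}^{n-1}\varphi_0(c_k)$.

For the lower bound, let $n$ be large and $\delta=(2a)^{-n/3}$, and consider
the square $d(z,c)\leq\delta$, $|x|\leq\delta$. On it $p(z)\geq n$. So
$\sum_{k<n}\varphi_0(z_k)\geq s_n-\Lip(\varphi_0)$ by Lemma \ref{bind}(a).
By \eqref{gprime} we have $|x_1|\leq30a\delta^3$, and then
$|x_k|\leq15(2a)^{k-n}$ for $1\leq k<n$. So $\sum_{k<n}\psi(x_k)$ is bounded
independently of $n$. The square has area $4\delta^2$, which gives
\begin{equation}\label{lowA}
\Lambda_n(\varphi)\geq\frac{s_n}{n}\log a-\frac23\log(2a)-o(1).
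\end{equation}

For the upper bound, let $Z_j$ be the integral of $e^{S_n\varphi}$ over
$\{(z,x)\colon j(z,n)=j\}$. Since $0\leq\varphi_0\leq1/3$, Lemma
\ref{bind}(a) shows that on this set
\begin{equation}\label{baseA}
\sum_{k=0}^{n-1}\varphi_0(z_k)\leq\frac j3+s_n+\Lip(\varphi_0).
\end{equation}
Let $j<n$ and $\ell=n-j$. Then $\zeta=z_j$ has depth at least $\ell$. Define
\[W(\zeta)=\int_\T e^{-K\sum_{k=1}^{\ell-1}\psi(y_k)}dy,\quad\text{where }
f^k(\zeta,y)=(\zeta_k,y_k).\]

\begin{sublemma}\label{cubic}
With $\omega=(2e^{C_1}/a)^{\ell-1}$, we have
$\int_{\{p(\zeta)\geq\ell\}}W(\zeta)d\zeta\leq3\omega^{2/3}$.
\end{sublemma}
\begin{proof}
Write $W(\zeta)=\int w_\zeta(g_\zeta(y))dy$, with $0\leq w_\zeta\leq1$. The
points $\zeta_1,\ldots,\zeta_{\ell-1}$ have depth $0$, so Lemmas \ref{bind}
and \ref{fiberA} give $\int w_\zeta\leq\omega$.

Let $\eta=\omega^{2/3}$. By \eqref{gprime}, the set of $(\zeta,y)$ with
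$g_\zeta'(y)<a\eta$ has area at most $\eta$. Outside this set
$g_\zeta'\geq a\max\{\eta,4d(\zeta,c)^2\}$. Since $g_\zeta$ has degree $a$,
the integral in the statement is at most
\[\eta+\omega\int_\T\frac{d\zeta}{\max\{\eta,4d(\zeta,c)^2\}}
\leq\eta+\frac{2\omega}{\sqrt\eta}=3\omega^{2/3}.\qedhere\]
\end{proof}

By Lemmas \ref{last} and \ref{fiberA}, when $j(z,n)=j<n$ we have
\[\int_\T e^{-K\sum_{k=0}^{n-1}\psi(x_k)}dx\leq(2/a)^je^{2C_1n}W(z_j).\]
When $j=n$ the same bound holds without the last factor. The doubling map
preserves Lebesgue measure. So \eqref{baseA} and Sublemma \ref{cubic} give,
for every $j\leq n$,
\[Z_j\leq3a^{1+\Lip(\varphi_0)}\cdot a^{s_n-2n/3}(2e^{3C_1})^n.\]
Summing over $j$ and using \eqref{lowA}, we obtain \eqref{track}.

\subsection{Times at which a deviation is likely}
We prove \eqref{good}. Let $n=n_i$ be large. Given small real numbers
$x_0,x_{-1}$, define $u,s$ by $x_0=u+s$ and
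$x_{-1}=u\lambda^{-1}+s\lambda$. Let $E$ be the set of $(z,x_0,x_{-1})$ with
\[d(z,c)\leq\lambda^{-n/(3m)},\qquad|x_0|\leq\lambda^{-n/3},\qquad
|s|\leq\lambda^{-n}.\]
Since $x_{-1}=\lambda^{-1}x_0+\tau s$, the measure of $E$ is a constant times
$\lambda^{-5n/3}$.

As $\lambda^{1/(3m)}>2\beta$, we have $p(z)\geq n$ on $E$. Hence $\theta_k=0$
for $1\leq|k|\leq n$, and \eqref{rec} can be solved explicitly:
\[x_k=\begin{cases}u\lambda^k+s\lambda^{-k}&\text{if }-n\leq k\leq0,\\
u'\lambda^k+s'\lambda^{-k}&\text{if }0\leq k\leq n,\end{cases}\]
where $u'=u-\theta_0\sigma(x_0)$ and $s'=s+\theta_0\sigma(x_0)$. On $E$ we
have $\kappa_0\leq\lambda^{-2n/3}$, and $|x_0-\sigma(x_0)|\leq7|x_0|^3$.
Therefore
\[|u'|=|x_0-\sigma(x_0)+\kappa_0\sigma(x_0)-s|\leq9\lambda^{-n}.\]
Also $|u|,|s'|\leq10\lambda^{-n/3}$. So
$|x_k|\leq10\lambda^{-|k|}+9\lambda^{|k|-n}$ for $|k|\leq n$, and
$\sum_{|k|\leq n}\psi(x_k)$ is bounded independently of $n$. By Lemmas
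\ref{bind}(a) and \ref{point}(a), $\sum_{k=-n}^{n-1}\psi(z_k)=o(n)$.

Thus $S_{2n}\Psi=o(n)$ uniformly on $F^{-n}E$. This set has the same measure
as $E$, and $\lambda<a$. This proves \eqref{good}.

\subsection{Times at which it is unlikely}
We prove \eqref{bad} for $K\geq\max\{K_0,\rho^{-1}\log a\}$. Let $N=N_i$, fix
$z$, and let $j=j(z,N)$. If $j<N$, then $p(z_j)\geq N-j$. Since $\psi\geq0$,
Lemmas \ref{bind}(a) and \ref{point}(b) give in all cases
\[\sum_{k=0}^{N-1}\psi(z_k)\geq\rho(N-j)-\rho\sqrt N-\Lip(\psi).\]
We discard the terms $\psi(x_k)$ with $k\geq j$, and apply Lemmas \ref{last}
and \ref{fiberB} to the others:
\begin{align*}
\int_{\T^2}e^{-KS_N\Psi}dx_0dx_{-1}
&\leq e^{K(\rho\sqrt N+\Lip(\psi))}a^{-(N-j)}\cdot9a^2(8/a)^je^{2C_1N}\\
&\leq e^{o(N)}(e^{C_3}/a)^N.
\end{align*}
This bound is uniform in $z$, so \eqref{bad} follows. \qed

\subsection{Consequences}\label{conseq}
By (A2), there is a trigonometric polynomial $\varphi_0\colon\T\to[0,1/3]$
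whose averages along the orbit of $c$ have upper and lower limits differing
by some $\Delta>0$. If $\Delta\log a>2C_2$, then \eqref{track} shows that
$\Lambda_n(\varphi)$ diverges. With Lemma \ref{conjA}, this proves Theorem A.

For $F$, take $a$ with $(1/6)\log a>C_3+1$. Letting $\varepsilon\to0$ in
\eqref{good}, we get
\begin{equation}\label{goodK}
\varlimsup_{n\to\infty}\Lambda_n(-K\Psi)\geq-\frac56\log a
\quad\text{for every }K>0.
\end{equation}
Together with \eqref{bad}, this proves the divergence in Theorem B(d). Now
fix $K$ for which \eqref{bad} holds, and let $\varepsilon\leq1/K$.
Chebyshev's inequality gives
\[\varliminf_{n\to\infty}\frac1n\log\Leb\{S_n\Psi\leq\varepsilon n\}
\leq-\log a+C_3+1<-\frac56\log a.\]
With \eqref{good}, this is the first inequality of Corollary \ref{cor1}. The
second follows from Theorem B(c), which is proved in the next section.

For Corollary \ref{cor2}, let $\Phi=\psi(x)$ in the case of $f$ and
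$\Phi=\Psi$ in the case of $F$. By \eqref{lowA} with $\varphi_0=0$, or by
\eqref{goodK}, we have
$\varlimsup\Lambda_n(-K\Phi)\geq-(5/6)\log a$ for all large $K$. Both maps
are conjugate to expansive linear maps, so entropy is upper semi-continuous.
Hence
\[\lim_{K\to\infty}\sup_\nu\left(h(\nu)-K\int\Phi d\nu\right)
=\sup\left\{h(\nu)\colon\int\Phi d\nu=0\right\}\leq\log2.\]
Indeed, an invariant measure with $\int\Phi d\nu=0$ lives on $\T\times\{0\}$
in the first case, and at the origin in the second. By Lemma \ref{conjA} and
\eqref{expB}, $\chi^+\geq\log a-C_3$ in both cases, where again
$C_3=2C_1+\log8$. So $\varphi=-K\Phi$ has the required property when $a$ and
then $K$ are large. \qed

\section{Statistical properties of the diffeomorphism}
It remains to prove Theorem B(b), (c) and the positivity of the variance. The
map $F$ acts on the fiber over $z$ by $A\circ V_{\theta(z)}$, where
$V_\theta(x,y)=(x,y+\tau\theta\sigma(x))$. We construct a norm on functions
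on $\T^2$ in which these maps contract, once each return to $c$ is grouped
with the neighboring iterates.

\subsection{A weighted Fourier norm}
For $\xi\in\Z^2$, let $e_\xi(x,y)=e^{2\pi i(\xi_1x+\xi_2y)}$. In this section
$(u,s)$ are coordinates on frequencies:
\[u=-(\xi_1+\lambda^{-1}\xi_2),\qquad s=\xi_1+\lambda\xi_2,\qquad
|\xi|=|u|+|s|.\]
Since $us=-(\xi_1^2+a\xi_1\xi_2+\xi_2^2)$ and $a^2-4$ is not a square,
\begin{equation}\label{dioph}
|us|\geq1\quad\text{for }\xi\neq0.
\end{equation}
In particular, the frequencies are $1$-separated in the $(u,s)$-plane,
whatever the value of $a$. Using $u+s=\tau\xi_2$, we find
\begin{equation}\label{action}
e_{(u,s)}\circ A=e_{(\lambda u,s/\lambda)},\qquad
e_{(u,s)}\circ V_\theta=\sum_{j\in\Z}J_j(\theta(u+s))\,e_{(u-j,s+j)},
\end{equation}
where $J_j(b)=(2\pi)^{-1}\int_0^{2\pi}e^{ib\sin t-ijt}dt$ is the Bessel
function.

Let $g(q)=\operatorname{sgn}(q)\log(1+|q|)$, and define
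\[G(\xi)=g(|s|-|u|),\qquad
\|w\|^2=\sum_\xi e^{2G(\xi)}|\hat w(\xi)|^2.\]
We have $e^{|G(\xi)|}\leq1+|\xi|$ and
$|G(\xi+\xi')-G(\xi)|\leq2\log(1+|\xi'|)$. So there is a constant $C_a$ such
that
\begin{equation}\label{norms}
\|w\|\leq C_a\|w\|_{C^1},\qquad
\left|\int vw\right|\leq C_a\|v\|_{C^1}\|w\|,\qquad
\|vw\|\leq C_a\|v\|_{C^4}\|w\|.
\end{equation}
Call a pair of frequencies $\xi=(u,s)$, $\xi'=(u',s')$
{\it $\epsilon$-regular} if
\[|u|+|s'|\leq\epsilon(|s|+|u'|).\]

\begin{lemma}\label{regular}
If $\epsilon<1/4$, $\xi\neq0$ and $(\xi,\xi')$ is $\epsilon$-regular, then
$e^{G(\xi')}\leq8\epsilon^{1/2}e^{G(\xi)}$.
\end{lemma}
\begin{proof}
Let $R=|s|+|u'|$. The numbers $|s|-|u|$ and $|u'|-|s'|$ are both at least
$-\epsilon R$, and their sum is at least $(1-\epsilon)R$. So one of them is at
least $R/4$. Since $g$ is odd and increasing,
\[G(\xi)-G(\xi')\geq\log\frac{1+R/4}{1+\epsilon R}.\]
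The right-hand side increases with $R$. By \eqref{dioph} we have
$1\leq\epsilon R^2$, and substituting $R=\epsilon^{-1/2}$ gives the claim.
\end{proof}

The pair $(u,s)$, $(\lambda u,s/\lambda)$ is $\lambda^{-1}$-regular. Hence
\begin{equation}\label{linear}
\|w\circ A\|\leq8\lambda^{-1/2}\|w\|\quad\text{if }\textstyle\int w=0.
\end{equation}

\subsection{Contraction across a return}

\begin{lemma}\label{window}
There is an absolute constant $C$ such that the following holds for large
$a$. Let $t\geq1$, $\epsilon=\lambda^{-t}$ and $\theta\in[0,1]$, and assume
$\kappa=1-\theta\geq\epsilon^{1/6}$. Then
$Tw=w\circ A^t\circ V_\theta\circ A^t$ satisfies
\[\|Tw\|\leq C\epsilon^{1/2}\|w\|\quad\text{if }\textstyle\int w=0.\]
\end{lemma}
\begin{proof}
The operator $T$ is unitary on $L^2$ and preserves the mean. Let
$T_{\xi'\xi}$ be the coefficient of $e_{\xi'}$ in $Te_\xi$. By
\eqref{action}, a non-zero coefficient equals $J_j(b)$, where
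\begin{equation}\label{jb}
j=u/\epsilon-\epsilon u'=s'/\epsilon-\epsilon s,\qquad
b=\theta(u/\epsilon+\epsilon s).
\end{equation}

\begin{sublemma}\label{forbidden}
There is an absolute constant $c_*>0$ such that, if $\xi\neq0$ and
$(\xi,\xi')$ is not $\epsilon$-regular, then
\[|T_{\xi'\xi}|\leq\exp\left(-c_*(\epsilon^{-1/4}+|\xi|^{1/2}+|\xi'|^{1/2})\right).\]
\end{sublemma}
\begin{proof}
Let $Q=|u|+|s'|$, $R=|s|+|u'|$ and $Y=|u|/\epsilon$. By assumption
$\epsilon R<Q$. From \eqref{jb} we get $|u-s'|\leq\epsilon^2R<\epsilon Q$,
and so $Q\leq4|u|=4\epsilon Y$. Using \eqref{jb} again,
\[|j|\geq(1-4\epsilon)Y,\qquad|b|\leq(1-\kappa)(1+4\epsilon)Y.\]
Since $\epsilon$ is small and $\kappa\geq\epsilon^{1/6}$, this gives
$|b|\leq(1-\kappa/2)|j|$.

Next we bound $|j|$ from below. By \eqref{dioph}, $1\leq QR<Q^2/\epsilon$,
so $Y\geq\epsilon^{-1/2}/4$. Also
$|\xi|+|\xi'|=Q+R\leq2Q/\epsilon\leq8Y$. Hence
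\begin{equation}\label{jlarge}
|j|\geq\max\{\epsilon^{-1/2}/5,\ (|\xi|+|\xi'|)/10\}.
\end{equation}

Shifting the contour in the definition of $J_j$ gives
$|J_j(b)|\leq\exp(|b|\sinh\eta-|j|\eta)$ for every $\eta>0$. Take
$\eta=\sqrt\kappa\leq1$, so that $\sinh\eta\leq\eta(1+\kappa/5)$. We obtain
$|J_j(b)|\leq\exp(-\kappa^{3/2}|j|/4)$. Finally,
$\kappa^{3/2}\geq\epsilon^{1/4}\geq(5|j|)^{-1/2}$ by \eqref{jlarge}. So
$|J_j(b)|\leq\exp(-|j|^{1/2}/9)$, and \eqref{jlarge} completes the proof.
\end{proof}

For $i\in\Z$, let $P_i$ be the orthogonal projection onto the non-zero
frequencies with $i\leq G(\xi)<i+1$. Let
$D_0=\lfloor\log(\epsilon^{-1/2}/8)\rfloor$. On functions of mean zero, write
\[T=\sum_{D\geq D_0}\sum_{i\in\Z}P_{i-D}TP_i+T'.\]
Each $P_{i-D}TP_i$ has $L^2$ norm at most $1$. So for fixed $D$, the sum over
$i$ has norm at most $e^{1-D}$ with respect to $\|\cdot\|$. The double sum
therefore has norm $O(\epsilon^{1/2})$.

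By Lemma \ref{regular}, no coefficient of $T'$ belongs to an
$\epsilon$-regular pair. We have
$e^{G(\xi')-G(\xi)}\leq(1+|\xi|)(1+|\xi'|)$, and the frequencies are
$1$-separated. So Sublemma \ref{forbidden} bounds the Hilbert-Schmidt norm of
$T'$ with respect to $\|\cdot\|$ by $O(\exp(-c_*\epsilon^{-1/4}))$. All
implied constants are absolute.
\end{proof}

Let the orbit of $z$ avoid $c$. For each $k\in[0,n)$ with $\theta_k>0$, put
$t=\lfloor p(z_k)/4\rfloor\geq2$. Call the $2t$ steps
$k-t,\ldots,k+t-1$ the {\it window} of $k$, and call $p(z_k)$ its depth. By
Lemma \ref{bind}(b), the windows are pairwise disjoint, and the composition
of the fiber maps over the window of $k$ is $A^t\circ V_{\theta_k}\circ A^t$.
Since $p(z_k)+1\leq6t$, Lemma \ref{bind} gives
$\kappa_k\geq e^{-6C_1t}\geq\lambda^{-t/6}$. So Lemma \ref{window} applies.

By a {\it block} we mean a window, or a single step in $[0,n)$ which lies in
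no window. The blocks tile an interval containing $[0,n)$. If $a$ is large,
\eqref{linear} and Lemma \ref{window} show that the fiber map $\Gamma$ over a
block of length $\ell$ satisfies
\begin{equation}\label{block}
\|w\circ\Gamma\|\leq2^{-\ell}\|w\|\quad\text{if }\textstyle\int w=0.
\end{equation}

\subsection{Exponential mixing}
For a function $v$ on $\T^m\times\T^2$, let $\bar v(z)$ be its mean over the
fiber, and let $v^\circ=v-\bar v$. The fiber maps preserve area, so
\begin{equation}\label{split}
\int v\cdot w\circ F^n=\int\bar v\cdot\bar w\circ B^n
+\int v^\circ\cdot w^\circ\circ F^n.
\end{equation}
The first term converges exponentially to $\int v\int w$, because $B$ is
exponentially mixing for $C^1$ functions \cite{Bow}.

For the second term, let $\delta>0$ be small. Outside a set of $z$ of measure
$O(n\beta^{-m\delta n})$, we have $p(z_k)\leq\delta n$ for all $0\leq k<n$.
For such $z$, the blocks contained in $[0,n)$ cover all of it except for at
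most $\delta n$ steps at each end. The fiber maps and their inverses are
$3a$-Lipschitz. We absorb the uncovered steps into $v^\circ$ and $w^\circ$,
and apply \eqref{norms} and \eqref{block}. This bounds the integral over the
fiber by
\[O\left((3a)^{2\delta n}2^{-(1-2\delta)n}\|v\|_{C^1}\|w\|_{C^1}\right),\]
which is exponentially small if $\delta$ is small in terms of $a$. So $F$ is
exponentially mixing.

A $C^{1+\alpha}$ diffeomorphism of a compact manifold which is exponentially
mixing for a smooth invariant measure is Bernoulli
\cite[Theorem~1.1]{DKRH}. This proves Theorem B(b).

By (b), the asymptotic variance $\lim_n\operatorname{Var}(S_n\Psi)/n$ exists.
As in \eqref{split}, $S_n\bar\Psi$ and $S_n\Psi^\circ$ are orthogonal. So
this variance is at least that of $\psi$ under $B$. If the latter were zero,
then $\psi-\int\psi$ would be the coboundary of a continuous function
\cite{Bow,PP}, and it would vanish at the fixed point $0$. It does not, and
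Theorem B(d) is now proved.

\subsection{Exponential bounds on deviations}
By approximation, it suffices to prove Theorem B(c) for smooth $\varphi$. The
corresponding statement for $B$ is known \cite{Kif90,OP89,You90}, and it takes
care of $\bar\varphi$. So we may assume that $\bar\varphi=0$ and
$|\varphi|\leq1$.

Fix a large $P$, and call a window {\it deep} if its depth exceeds $P$. Let
$O$ be the closure of the orbit of $c$. It is $B$-invariant, and it is a
proper subset of $\T^m$ by \eqref{nonrec}. So it has measure zero, by
ergodicity. By Lemma \ref{bind}(a), $z_k$ is within $\beta^{-P/2}$ of $O$ at
every step $k$ of a deep window.

Choose $P$ so large that the indicator of this neighborhood of $O$ is
dominated by a continuous function with integral at most $\varepsilon/4$.
Apply the deviation bound for $B$ to that function. Then, outside a set of
$z$ of exponentially small measure, at most $\varepsilon n/2$ steps in
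$[0,n)$ lie in deep windows. Let $\Sigma$ be the sum of $\varphi\circ F^k$
over the other steps in $[0,n)$.

\begin{lemma}\label{moment}
There are $C',\eta_0>0$ such that for all $n$, almost every $z$ and
$|\eta|\leq\eta_0$,
\[\int_{\T^2}e^{\eta\Sigma}dxdy\leq e^{C'\eta^2n}.\]
\end{lemma}
\begin{proof}
Number the blocks $1,\ldots,N$ in order, where $N\leq n$, and let $\Gamma_i$
be the fiber map over block $i$. Let $\Phi_i$ be the contribution of block
$i$ to $\Sigma$, as a function on the fiber at the start of the block. Each
$\Phi_i$ has mean zero. It vanishes for a deep window, and the other blocks
have length at most $P$. So the $C^4$ norms of the $\Phi_i$ are bounded
independently of $z$, $n$ and $i$.

Put $T_iw=e^{\eta\Phi_i}\cdot w\circ\Gamma_i$. By invariance of area, the
integral in the statement equals $\int T_1\cdots T_N1$. Write
$w=\bar w+w^\circ$ with $\bar w=\int w$. By \eqref{norms} and \eqref{block},
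there is a constant $C$ such that for small $|\eta|$,
\begin{align*}
|\overline{T_iw}|&\leq(1+C\eta^2)|\bar w|+C|\eta|\|w^\circ\|,\\
\|(T_iw)^\circ\|&\leq C|\eta||\bar w|+(1/2+C|\eta|)\|w^\circ\|.
\end{align*}
If $C|\eta|\leq1/4$, each $T_i$ therefore multiplies
$|\bar w|+4C|\eta|\|w^\circ\|$ by at most $1+(C+4C^2)\eta^2$. Starting from
$w=1$, we obtain the lemma.
\end{proof}

By Lemma \ref{moment} and Chebyshev's inequality, the set
$\{|\Sigma|>\varepsilon n/2\}$ has area at most
$2\exp(-\eta\varepsilon n/2+C'\eta^2n)$ in almost every fiber. This is
exponentially small for small $\eta>0$. Since
$|S_n\varphi-\Sigma|\leq\varepsilon n/2$ outside an exponentially small set
of $z$, Theorem B(c) follows. \qed

\begin{thebibliography}{99}
\bibitem{BT} V. Baladi and M. Tsujii, Anisotropic H\"older and Sobolev spaces
for hyperbolic diffeomorphisms. Ann. Inst. Fourier {\bf 57} (2007), 127--154.

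\bibitem{BJV} J. R. Baxter, N. C. Jain and S. R. S. Varadhan, Some familiar
examples for which the large deviation principle does not hold. Comm. Pure
Appl. Math. {\bf 44} (1991), 911--923.

\bibitem{BC} P. Berger and P. D. Carrasco, Non-uniformly hyperbolic
diffeomorphisms derived from the standard map. Comm. Math. Phys. {\bf 329}
(2014), 239--262.

\bibitem{Bow} R. Bowen, {\it Equilibrium states and the ergodic theory of
Anosov diffeomorphisms}. Lecture Notes in Math. {\bf 470}, Springer, 1975.

\bibitem{BD} W. Bryc and A. Dembo, Large deviations and strong mixing. Ann.
Inst. H. Poincar\'e Probab. Statist. {\bf 32} (1996), 549--569.

\bibitem{Chu11} Y. M. Chung, Large deviations on Markov towers. Nonlinearity
{\bf 24} (2011), 1229--1252.

\bibitem{CRT} Y. M. Chung, J. Rivera-Letelier and H. Takahasi, Large
deviation principle in one-dimensional dynamics. Invent. Math. {\bf 218}
(2019), 853--888.

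\bibitem{CT} Y. M. Chung and H. Takahasi, Large deviation principle for
Benedicks-Carleson quadratic maps. Comm. Math. Phys. {\bf 315} (2012),
803--826.

\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large deviations techniques and
applications}. Second edition, Springer, 1998.

\bibitem{DKRH} D. Dolgopyat, A. Kanigowski and F. Rodriguez Hertz,
Exponential mixing implies Bernoulli. Ann. of Math. {\bf 199} (2024);
arXiv:2106.03147.

\bibitem{Enr} H. Enrich, A heteroclinic bifurcation of Anosov
diffeomorphisms. Ergodic Theory Dynam. Systems {\bf 18} (1998), 567--608.

\bibitem{FRS} F. Faure, N. Roy and J. Sj\"ostrand, Semi-classical approach
for Anosov diffeomorphisms and Ruelle resonances. Open Math. J. {\bf 1}
(2008), 35--81.

\bibitem{Gog} A. Gogolev, Diffeomorphisms H\"older conjugate to Anosov
diffeomorphisms. Ergodic Theory Dynam. Systems {\bf 30} (2010), 441--456.

\bibitem{KN} G. Keller and T. Nowicki, Spectral theory, zeta functions and
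the distribution of periodic points for Collet-Eckmann maps. Comm. Math.
Phys. {\bf 149} (1992), 31--69.

\bibitem{Kif90} Y. Kifer, Large deviations in dynamical systems and
stochastic processes. Trans. Amer. Math. Soc. {\bf 321} (1990), 505--524.

\bibitem{MN} I. Melbourne and M. Nicol, Large deviations for nonuniformly
hyperbolic systems. Trans. Amer. Math. Soc. {\bf 360} (2008), 6661--6676.

\bibitem{NT} M. Nicol and A. T\"or\"ok, A note on large deviations for
unbounded observables. arXiv:1904.02227.

\bibitem{OP89} S. Orey and S. Pelikan, Deviations of trajectory averages and
the defect in Pesin's formula for Anosov diffeomorphisms. Trans. Amer. Math.
Soc. {\bf 315} (1989), 741--753.

\bibitem{PP} W. Parry and M. Pollicott, {\it Zeta functions and the periodic
orbit structure of hyperbolic dynamics}. Ast\'erisque {\bf 187--188} (1990).

\bibitem{RY} L. Rey-Bellet and L.-S. Young, Large deviations in
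non-uniformly hyperbolic dynamical systems. Ergodic Theory Dynam. Systems
{\bf 28} (2008), 587--612.

\bibitem{TT} H. Takahasi and M. Tsujii, Existence of large deviations rate
function for any $S$-unimodal map. arXiv:1908.07716.

\bibitem{You90} L.-S. Young, Large deviations in dynamical systems. Trans.
Amer. Math. Soc. {\bf 318} (1990), 525--543.
\end{thebibliography}

\end{document}
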